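\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.0cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Translators with finite weighted total curvature]{Translating solitons of the Mean Curvature Flow with finite weighted total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete embedded translating soliton of dimension at least two is a hyperplane if its second fundamental form is in a weighted $L^p$ space, $1\leq p<\infty$. Neither stability nor properness is assumed. For immersed solitons the same holds if the soliton is stable or if $p=1$. A new example in $\R^3$ shows that for general immersed solitons it fails for every $p>1$.
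\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textsl{translator} is a connected, complete, immersed hypersurface $x:\Sigma^m\to\R^{m+1}$ without boundary whose mean curvature vector satisfies
\begin{equation}\label{TranslEq}
\mathbf{H}=v^{\bot},\qquad v=e_{m+1}.
\end{equation}
The hypersurfaces $\Sigma+tv$ then move by mean curvature. We call $v$ the vertical direction, and we call the hyperplanes parallel to $v$ \textsl{translator hyperplanes}. We say that $\Sigma$ is \textsl{embedded} if $x$ is injective; it need not be proper.

Set $z=\ip{x}{v}$ and $f=-z$. Translators are $f$--minimal, that is, critical for the weighted area defined by the measure
\[
d\mu=e^{-f}d\vol_\Sigma=e^{z}d\vol_\Sigma .
\]
We write $L^p(\Sigma_f)$ for the Lebesgue spaces of $\mu$ and $\bA$ for the second fundamental form. A two--sided translator is \textsl{$f$--stable} if $\int|\bA|^2u^2d\mu\leq\int|\nabla u|^2d\mu$ for all $u\in C_c^\infty(\Sigma)$.

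D. Impera and M. Rimoldi proved in \cite[Theorem A]{IR} that, for $m\geq2$,
\begin{equation}\label{IRthm}
\text{\itshape an $f$--stable translator with $|\bA|\in L^2(\Sigma_f)$ is a translator hyperplane.}
\end{equation}
Q. Guang \cite{Gu} relaxed the integrability to a growth condition, which also admits the grim reaper cylinder. Related results for mean convex translators are due to L. Ma and V. Miquel \cite{MM} and to D. Tasayco and D. Zhou \cite{TZ}. All these theorems rest on stability or on a sign condition for the mean curvature. The weighted rigidity theorem of Y. L. Xin \cite{Xin} requires instead that $\int|\bA|^md\vol$ be small.

The \textsl{unweighted} problem has recently been solved. After work of I. Khan \cite{Kh}, of S. Lynch and G. Tinaglia \cite{LT}, and of X. Han, J. Li, J. Sun and J. Zhou \cite{HLSZ}, Y. Han \cite{Han} showed that translators with $m\geq2$ and $\int|\bA|^md\vol<\infty$ are flat; see also \cite{MR} for rigidity under a finite calibration energy. The weighted problem is of a different nature. Since $e^z$ decays downwards, the hypothesis allows the curvature, the area and the topology to grow rapidly as $z\to-\infty$. Moreover, for $p<m$ there is no $\varepsilon$--regularity theorem to start from.

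Our first result removes stability from \eqref{IRthm} for embedded translators and extends it to all exponents.

\begin{thm}\label{MainA}
Let $x:\Sigma^{m\geq2}\to\R^{m+1}$ be a translator with $|\bA|\in L^p(\Sigma_f)$ for some $1\leq p<\infty$. If $\Sigma$ is embedded, or if $\Sigma$ is $f$--stable, then $\Sigma$ is a translator hyperplane.
\end{thm}

The grim reaper cylinder rules out $p=\infty$, and the grim reaper curve rules out $m=1$ for every $p>1$. When $p=1$, no further hypothesis is needed.

\begin{thm}\label{MainB}
Every translator $x:\Sigma^{m}\to\R^{m+1}$ with $|\bA|\in L^1(\Sigma_f)$ is a translator hyperplane.
\end{thm}

This should be compared with \cite[Proposition 3]{MM}, where $H\geq0$ and $|\nabla H|\in L^1(\Sigma_f)$ are shown to force $H\equiv0$.

It is natural to ask whether stability can simply be deleted from \eqref{IRthm}. It cannot, and the exponent in Theorem \ref{MainB} is optimal.

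\begin{thm}\label{MainC}
There is a non--planar, properly immersed translator $x:\Sigma^2\to\R^3$ with $|\bA|\in L^p(\Sigma_f)$ for every $1<p\leq\infty$. It is the union of a vertical line and two vertical graphs, which are exchanged by the rotation of angle $\pi$ about that line.
\end{thm}

\begin{remark}
{\rm For surfaces, Theorems \ref{MainA}, \ref{MainB} and \ref{MainC} decide the question for every exponent, in both the embedded and the immersed class. For $m\geq3$ and $p>1$ we do not know whether there are examples like the one in Theorem \ref{MainC}. They would have to be $f$--unstable and have transversal self--intersections.}
\end{remark}

The rigidity comes from an identity in the spirit of Pohozaev and Derrick \cite{De}, obtained by combining the vertical translation with a stretching in a horizontal direction $e$. The identity forces $\ip{\nu}{e}$ to vanish once it is in $L^p(\Sigma_f)$, and embeddedness is used only to find such a direction. The example solves a problem of Jenkins--Serrin type \cite{JS} for a critical value of the speed, much like the extremal solutions of E. Giusti \cite{Gi2}. Its shape is modelled on the pitchfork of D. Hoffman, F. Mart\'in and B. White \cite{HMW} (see also \cite{MSTW}), with one of the three parallel planes turned through a right angle.

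Section \ref{SectBasic} contains the basic identities. Theorems \ref{MainA} and \ref{MainB} are proved in Section \ref{SectRig}, and Theorem \ref{MainC} in Section \ref{SectEx}. In Section \ref{SectTr} we show that, for $p=2$, it is enough to control the traceless second fundamental form.

\section{Basic equations}\label{SectBasic}

Passing to a double cover, we assume that $\Sigma$ has a global unit normal $\nu$. Embeddedness will be used only through the following property, which the cover inherits:
\begin{equation}\label{NoCross}
x(q)=x(q')\quad\Longrightarrow\quad\nu(q)=\pm\nu(q').
\end{equation}
The shape operator is $A=-d\nu$, we write $A(X,Y)=\ip{AX}{Y}$, and \eqref{TranslEq} reads $H=\operatorname{tr}A=\ip{\nu}{v}$. For $e\in\R^{m+1}$ let $e^T$ be its tangential part, and put
\[
x_e=\ip{x}{e},\qquad\nu_e=\ip{\nu}{e},\qquad T=v^T=\nabla z.
\]
Thus $\nu_v=H$ and $H^2+|T|^2=1$. The weighted divergence and Laplacian are $\dv_fY=\dv Y+\ip{T}{Y}$ and $\Delta_f=\dv_f\nabla$. We shall use the standard formulas (see, e.g., \cite[Section 2]{IR})
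\begin{gather}
\nabla x_e=e^T,\qquad\nabla_Ye^T=\nu_eAY,\qquad\nabla\nu_e=-Ae^T,\qquad\dv_fe^T=\ip{e}{v},\label{First}\\
\Delta_f\nu_e+|\bA|^2\nu_e=0,\qquad\Delta_f|\bA|^2=2|\nabla\bA|^2-2|\bA|^4.\label{Second}
\end{gather}
By \eqref{Second} and Kato's inequality, the functions $|\nu_e|$, $|H|$ and $|\bA|$ are weak solutions of
\begin{equation}\label{Sub}
\Delta_fu+|\bA|^2u\geq0.
\end{equation}

Fix $o\in\Sigma$ and let $B^\Sigma_R$ be the intrinsic ball about $o$. We denote by $\eta_R$ a cut--off function equal to $1$ on $B^\Sigma_R$ and to $0$ outside $B^\Sigma_{2R}$, with $0\le\eta_R\le1$ and $|\nabla\eta_R|\leq1/R$. Note that $|x|\leq|x(o)|+2R$ on its support.

\begin{lemma}\label{LemPoh}
For $e\perp v$ set $W_e=\nu_e\nabla H-H\nabla\nu_e$. Then
\begin{align}
\dv_f\big(\nu_e^2\,T-\nu_eH\,e^T-x_eW_e\big)&=\nu_e^2,\label{Poh1}\\
\dv_f\Big(\sum_{i=1}^mx_{e_i}W_{e_i}\Big)&=H^2.\label{Poh2}
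\end{align}
\end{lemma}

\begin{proof}
By \eqref{Second}, $\dv_fW_e=0$. Hence \eqref{First} gives
\[
\dv_f(x_eW_e)=\ip{W_e}{e^T}=HA(e^T,e^T)-\nu_eA(T,e^T).
\]
Since $\dv_fT=1$ and $\dv_fe^T=0$, we also have
\[
\dv_f(\nu_e^2T-\nu_eHe^T)=\nu_e^2-2\nu_eA(e^T,T)+HA(e^T,e^T)+\nu_eA(T,e^T).
\]
Subtracting the first equation from the second yields \eqref{Poh1}. For \eqref{Poh2}, sum the first equation over $e=e_1,\dots,e_m$, and use $\sum_i\nu_{e_i}e_i^T=-HT$ and $\sum_iA(e_i^T,e_i^T)=H-A(T,T)$.
\end{proof}

Since $|T|\leq1$, the field $T$ has a complete flow $F_t$. The equation $\dv_fT=1$ has the following two consequences.

\begin{lemma}\label{LemFlow}
We have $F_t^*\mu=e^t\mu$. Moreover, every locally Lipschitz $u\in L^2(\Sigma_f)$ satisfies
\begin{equation}\label{Poinc}
\int_\Sigma u^2d\mu\leq4\int_\Sigma|\nabla u|^2d\mu.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the integrated form of $\dv_fT=1$. If $u$ has compact support, then $\int u^2d\mu=-2\int u\ip{\nabla u}{T}d\mu$, which gives \eqref{Poinc}. In general, apply this to $\eta_Ru$ and let $R\to\infty$.
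\end{proof}

\section{Rigidity results}\label{SectRig}

We begin with two preliminary lemmas.

\begin{lemma}\label{LemSplit}
Let $|\bA|\in L^p(\Sigma_f)$, $1\leq p<\infty$. If $\nu_e\equiv0$ for some unit vector $e\in\R^{m+1}$, then $\Sigma$ is a translator hyperplane.
\end{lemma}

\begin{proof}
The constant vector $e$ is tangent to $\Sigma$, and its flow at time $s$ changes $x$ into $x+se$. This flow preserves $|\bA|$ and multiplies $\mu$ by $e^{s\ip{e}{v}}$. So, if $I$ is the integral of $|\bA|^p$ over $\{0\leq x_e<1\}$, then $\int|\bA|^pd\mu=I\sum_{j\in\mathbb{Z}}e^{j\ip{e}{v}}$. The series diverges, hence $I=0$ and $\bA\equiv0$.
\end{proof}

\begin{lemma}\label{LemImpr}
Let $|\bA|\in L^p(\Sigma_f)$, $2\leq p<\infty$, and let $u\in L^p(\Sigma_f)$ be a bounded, non--negative, locally Lipschitz solution of \eqref{Sub}. Then $u\in L^s(\Sigma_f)$ for every $s>1$, and $|\nabla u|\in L^2(\Sigma_f)$.
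\end{lemma}

\begin{proof}
We may assume $u\leq1$ and $1<s\leq2$. For $0<\delta<1$ consider the Lipschitz functions on $[0,1]$
\[
\psi(t)=t^{s-1}\min\{1,t/\delta\}^{p-s},\qquad g(t)=\sqrt{t\psi(t)}.
\]
Then $g\leq1$ and $g(u)\in L^2(\Sigma_f)$. On each of $(0,\delta)$ and $(\delta,1)$ the function $\psi$ is a multiple of $t^{r-1}$, with $r\in\{p,s\}$. Therefore
\[
\psi^2\leq\frac{g^2\psi'}{s-1},\qquad\psi'\geq\kappa(g')^2,\qquad\text{where }\kappa=\min_{r\in\{p,s\}}\frac{4(r-1)}{r^2}.
\]
Testing \eqref{Sub} with $\eta_R^2\psi(u)$ and using Young's inequality, we get
\[
\frac12\int\eta_R^2\psi'(u)|\nabla u|^2d\mu\leq\int|\bA|^2g(u)^2d\mu+\frac{2}{(s-1)R^2}\int g(u)^2d\mu.
\]
For every $\varepsilon>0$ we have $|\bA|^2g(u)^2\leq\varepsilon^2g(u)^2+\varepsilon^{2-p}|\bA|^p$. Letting $R\to\infty$ and applying \eqref{Poinc} to $g(u)$,
\[
\frac\kappa8\int g(u)^2d\mu\leq\frac12\int\psi'(u)|\nabla u|^2d\mu\leq\varepsilon^2\int g(u)^2d\mu+\varepsilon^{2-p}\int|\bA|^pd\mu.
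\]
The choice $\varepsilon^2=\kappa/16$ bounds the first two integrals independently of $\delta$. Letting $\delta\to0$ gives $u\in L^s(\Sigma_f)$ and, when $s=2$, also $|\nabla u|\in L^2(\Sigma_f)$.
\end{proof}

\begin{proof}(of Theorem \ref{MainB}).
Since $|W_{e_i}|\leq2|\bA|$, integrating \eqref{Poh2} against $\eta_R$ gives, for $R\geq1$,
\[
\int\eta_RH^2d\mu\leq C\int_{\Sigma\setminus B^\Sigma_R}|\bA|\,d\mu .
\]
The right--hand side tends to $0$ as $R\to\infty$. Thus $\nu_v=H\equiv0$, and Lemma \ref{LemSplit} applies.
\end{proof}

\begin{proposition}\label{PropTilt}
Let $1\leq p<\infty$. If $|\bA|\in L^p(\Sigma_f)$ and $\nu_e\in L^p(\Sigma_f)$ for some unit vector $e\perp v$, then $\Sigma$ is a translator hyperplane.
\end{proposition}

\begin{proof}
Both $\nu_e$ and $H$ are bounded and belong to $L^p(\Sigma_f)$. We claim that
\[
\nu_e,\,H\in L^2(\Sigma_f),\qquad|W_e|\in L^1(\Sigma_f).
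\]
If $p\geq2$, this follows from Lemma \ref{LemImpr} applied to $|\nu_e|$ and $|H|$. If $p<2$, then $\nu_e$ and $H$ lie in $L^2(\Sigma_f)$ and in the space dual to $L^p(\Sigma_f)$, while $|W_e|\leq|\bA|(|\nu_e|+|H|)$. This proves the claim.

Integrating \eqref{Poh1} against $\eta_R$, $R\geq1$, we now obtain
\[
\int\eta_R\nu_e^2\,d\mu\leq\frac1R\int\big(\nu_e^2+|\nu_eH|\big)d\mu+C\int_{\Sigma\setminus B^\Sigma_R}|W_e|\,d\mu\longrightarrow0 .
\]
Hence $\nu_e\equiv0$, and we conclude by Lemma \ref{LemSplit}.
\end{proof}

The next lemma provides the direction $e$. As no curvature or area bounds are available, the proof follows individual curves on $\Sigma$ instead of graphical sheets.

\begin{lemma}\label{LemDir}
Let $m\geq2$ and $|\bA|\in L^p(\Sigma_f)$, $1\leq p<\infty$. If \eqref{NoCross} holds, then $\nu_e\in L^p(\Sigma_f)$ for some unit vector $e\perp v$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \textit{The normal at infinity.} Let $G=\int_0^\infty|\bA|\circ F_t\,dt$. By Lemma \ref{LemFlow}, the $L^p(\Sigma_f)$ norm of $|\bA|\circ F_t$ is $e^{-t/p}\|\bA\|_p$. Hence $\|G\|_p\leq p\|\bA\|_p$, and $G<\infty$ almost everywhere. We have
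\[
|\partial_t(\nu\circ F_t)|\leq|\bA|\circ F_t,\qquad|\partial_t(x\circ F_t)-v|=|H|\circ F_t\leq\sqrt m\,|\bA|\circ F_t .
\]
So $\nu_\infty=\lim_{t\to+\infty}\nu\circ F_t$ exists almost everywhere, and
\begin{equation}\label{Orbit}
|\nu-\nu_\infty|\leq G,\qquad|x\circ F_t-tv-x|\leq\sqrt m\,G\quad\text{for }t\geq0.
\end{equation}
It suffices to show that $\nu_\infty=\pm n$ almost everywhere, for a fixed vector $n$. Indeed, since $m\geq2$, there is then a unit vector $e$ orthogonal to $n$ and $v$, and $|\nu_e|\leq G$.

Suppose instead that the essential range of $\nu_\infty$ contains two linearly independent vectors $n_1,n_2$. Let $\Pi$ be the plane they span, and let $\tau_i\in\Pi$ be a unit vector orthogonal to $n_i$. Fix $\delta\in(0,1/4)$ so small that:
\begin{itemize}
\item[(i)] any two unit vectors within $2\delta$ of $n_1$ and $n_2$, respectively, are linearly independent;
\item[(ii)] for each $r>0$ there is $\ell>0$ such that any two arcs in $\Pi$ of the form
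\[
s\mapsto c_i+s\tau_i+g_i(s)n_i,\qquad|s|\leq\ell,\quad i=1,2,
\]
with $|c_i|\leq r$, $g_i(0)=0$ and $|g_i'|\leq4\delta$, intersect.
\end{itemize}
Condition (ii) holds as soon as the closed double cones of slope $4\delta$ about $\tau_1$ and $\tau_2$ meet only at the origin.

By Egorov's theorem there are compact sets $S_i\subset\Sigma$ of positive measure on which $G$ is bounded, $|\nu_\infty-n_i|<\delta/2$, and $\nu\circ F_t$ converges uniformly. Put $S_i^t=F_t(S_i)$. By \eqref{Orbit} and Lemma \ref{LemFlow}, there is $R$ such that, for all large $t$,
\begin{equation}\label{Sets}
|x-tv|\leq R\ \text{ and }\ |\nu-n_i|<\delta\ \text{ on }S_i^t,\qquad\vol(S_i^t)\geq e^{-R}\mu(S_i).
\end{equation}
Let $\ell$ be given by (ii) for $r=3R+2$, and set $R'=3R+2+2\ell$. Then
\begin{equation}\label{Small}
\varepsilon(t):=\int_{\{|x-tv|\leq R'\}}|\bA|^pd\vol\leq e^{R'-t}\|\bA\|_p^p\longrightarrow0\qquad\text{as }t\to+\infty.
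\end{equation}

\textbf{Step 2.} \textit{Lifting segments.} On the open set $\Omega_i=\{|\nu-n_i|<2\delta\}\subset\Sigma$ we have $\ip{\nu}{n_i}>1/2$. For $a\in n_i^\perp$ define the tangent field
\[
X_a=a-\frac{\ip{a}{\nu}}{\ip{n_i}{\nu}}\,n_i\quad\text{on }\Omega_i,\qquad\text{so that}\quad|X_a-a|\leq4\delta|a|.
\]
The orthogonal projection $\Omega_i\to n_i^\perp$ is a local diffeomorphism, and it maps $X_a$ to the constant field $a$. Hence the local flow of $X_a$ preserves the pull--back $d\sigma_i=\ip{\nu}{n_i}d\vol$ of Lebesgue measure.

Let $q\in S_i^t$ and $a\in\Pi^\perp$, $|a|\leq R+1$. Starting at $q$, follow $X_a$ for unit time, and then either $X_{\ell\tau_i}$ or $X_{-\ell\tau_i}$ for unit time. Call $(q,a)$ \textsl{good} if both resulting paths $\gamma_q^\pm:[0,2]\to\Omega_i$ exist. As long as they exist, they have bounded speed and stay in $\{|x-tv|\leq R'\}$.

If $(q,a)$ is not good, then by completeness one of the two paths reaches $\partial\Omega_i$. Along it $\nu$ changes by at least $\delta$. By H\"older's inequality, $\int|\bA|^p(\gamma_q^\pm(s))\,ds\geq c$ along this path, with $c>0$ independent of $t$, $q$ and $a$. For fixed $a$ and $s$, the maps $q\mapsto\gamma_q^\pm(s)$ are injective and preserve $\sigma_i$ where they are defined. Integrating in $q$, we find
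\begin{equation}\label{Bad}
\sigma_i\{q\in S_i^t:(q,a)\text{ is not good}\}\leq4\varepsilon(t)/c\qquad\text{for every }a.
\end{equation}

\textbf{Step 3.} \textit{A crossing.} Take $t$ large. By \eqref{Sets}, \eqref{Small}, \eqref{Bad} and Fubini's theorem, there is $q_i\in S_i^t$ such that the set of $a$ for which $(q_i,a)$ is not good has less than half the measure of the unit ball of $\Pi^\perp$. Let $b_i$ be the $\Pi^\perp$--component of $x(q_i)-tv$, so that $|b_i|\leq R$. We can then choose $b$ in that unit ball so that both $(q_1,b-b_1)$ and $(q_2,b-b_2)$ are good.

Since $X_a-a\in\Pi$, the first legs of the corresponding paths end in the plane $tv+b+\Pi$, within distance $3R+2$ of $tv$. The second legs stay in this plane, where they form two arcs as in (ii). These arcs intersect, so $x(q)=x(q')$ for some $q\in\Omega_1$ and $q'\in\Omega_2$. By (i), this contradicts \eqref{NoCross}.
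\end{proof}

\begin{proof}(of Theorem \ref{MainA}).
If $\Sigma$ is embedded, combine Lemma \ref{LemDir} with Proposition \ref{PropTilt}.

Let $\Sigma$ be $f$--stable. By Theorem \ref{MainB} we may assume $p>1$. We reduce to \eqref{IRthm}, using the same Liouville argument as in \cite{IR}. By the weighted version of \cite{FCS}, there is $\omega>0$ with $\Delta_f\omega+|\bA|^2\omega=0$. If $u\geq0$ solves \eqref{Sub}, then $u/\omega$ is subharmonic for the measure $\omega^2\mu$. Yau's Liouville theorem \cite{Yau}, which holds for weighted measures \cite{St}, then shows that
\begin{equation}\label{Liou}
u/\omega\text{ is constant if }\int u^r\omega^{2-r}d\mu<\infty\text{ for some }r>1.
\end{equation}
We have $H\in L^2(\Sigma_f)$, by boundedness if $p\leq2$ and by Lemma \ref{LemImpr} if $p>2$. So $|H|/\omega$ is constant. If $H\equiv0$, we are done by Lemma \ref{LemSplit}. Otherwise we may take $\omega=|H|$.

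Now apply \eqref{Liou} to $u=|\bA|$. If $p\leq2$, take $r=p$ and recall that $|H|\leq1$. If $p>2$, take $1<r<p/(p-1)$. Then $s=(2-r)p/(p-r)>1$, so Lemma \ref{LemImpr} gives
\[
\int|\bA|^r|H|^{2-r}d\mu\leq\Big(\int|\bA|^pd\mu\Big)^{r/p}\Big(\int|H|^sd\mu\Big)^{1-r/p}<\infty .
\]
In both cases $|\bA|$ is a constant multiple of $|H|$. Thus $|\bA|\in L^2(\Sigma_f)$, and \eqref{IRthm} applies.
\end{proof}

\section{A translator with finite weighted total curvature}\label{SectEx}

Write points of $\R^3$ as $(y,z)$ with $y=(y_1,y_2)$, and let $Z$ be the $z$--axis. Set
\begin{gather*}
Q=\{y_1\leq0,\ y_2\leq0\},\qquad D=\{y_2<1\}\setminus Q,\\
\Gamma^+=\{y_2=1\}\cup\{y_1=0,\ y_2\leq0\},\qquad\Gamma^-=\{y_1<0,\ y_2=0\}.
\end{gather*}
Then $\partial D=\Gamma^+\cup\Gamma^-$. Let $d$ be the distance from $\Gamma^+$, and let $\rho=\min\{d,1\}$.

We look for a graph that translates with some speed $\lambda$, that is, satisfies $H=\lambda\ip{\nu}{v}$. Such graphs are critical for the area with weight $e^{\lambda z}$, see \cite{Il}. In terms of $\varphi=e^{\lambda u}/\lambda$, the Jenkins--Serrin functional of the graph of $u$, with data $\pm\infty$ on $\Gamma^\pm$, is
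\[
J_\lambda(\varphi)=\int_D\sqrt{\lambda^2\varphi^2+|\nabla\varphi|^2}-\int_{\Gamma^+}\varphi+\int_{\Gamma^-}\varphi .
\]
We consider it on the cone $\mathcal C$ of non--negative Lipschitz functions with compact support in $\overline D$. The first step is to select the speed.

\begin{lemma}\label{LemCrit}
There are $\lambda>0$, functions $\varphi_j\in\mathcal C$, and a measurable $\varphi:D\to[0,\infty)$ such that
\[
J_\lambda\geq0\text{ on }\mathcal C,\qquad J_\lambda(\varphi_j)\to0,\qquad\varphi_j\to\varphi\text{ a.e.},\qquad0<\int_D\rho\varphi<\infty .
\]
\end{lemma}

\begin{proof}
Let $E$ be the triangle with vertices $(0,1)$, $(4,1)$, $(0,-3)$. As $\varepsilon\to0$, the value of $J_0$ at $(1-\operatorname{dist}(\cdot,E)/\varepsilon)_+$ tends to $1+4\sqrt2-7<0$. So there are $\varphi_0\in\mathcal C$ and $k>0$ with $J_{3k}(\varphi_0)<0$.

On $\overline D$ we have $d=\min\{d_1,d_2\}$, where $d_1=1-y_2$ and $d_2$ is the distance from the half--line in $\Gamma^+$. Both functions are convex, and their gradients are locally Lipschitz on $\overline D\setminus\{0\}$. The set $N=\{y\in\overline D:d_1=d_2\leq\pi/2k\}$ is compact, and $d\geq1/2$ on it. Choose a smooth function $0\leq\chi\leq1$ that vanishes near $N$ and equals $1$ on $\overline D\setminus K$, where $K\subset\overline D\cap\{d\geq1/4\}$ is compact. Put
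\[
\theta=\min\{kd,\pi/2\},\qquad V=-\chi\cos\theta\,\nabla d .
\]
The field $V$ is bounded, and locally Lipschitz on $\overline D\setminus\{0\}$. Its outward normal component is $1$ on $\Gamma^+$ and at least $-1$ on $\Gamma^-$. Since $\Delta d_i\geq0$, we have
\[
\dv V\leq k\sin\theta+C\mathbf 1_K\qquad\text{a.e. in }D.
\]
By the divergence theorem, every $\zeta\in\mathcal C$ satisfies
\[
J_\lambda(\zeta)\geq\int_D\Big(\sqrt{\lambda^2\zeta^2+|\nabla\zeta|^2}-|\nabla\zeta|\cos\theta-k\zeta\sin\theta\Big)-C\int_K\zeta .
\]
The square root is at least $\lambda\zeta\sin\theta+|\nabla\zeta|\cos\theta$, and also at least $|\nabla\zeta|$. Therefore
\begin{align}
J_\lambda(\zeta)&\geq(\lambda-k)\int_D\zeta\sin\theta-C\int_K\zeta,\label{Coer1}\\
J_\lambda(\zeta)&\geq\int_D(1-\cos\theta)|\nabla\zeta|-k\int_D\zeta\sin\theta-C\int_K\zeta.\label{Coer2}
\end{align}

For $t>4k^2$ define
\[
\Lambda(t)=\inf\Big\{J_{\sqrt t}(\zeta):\ \zeta\in\mathcal C,\ \int_K\zeta=1\Big\}.
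\]
By \eqref{Coer1} we have $\int_K\varphi_0>0$, so $\Lambda(9k^2)<0$, because $J_\lambda$ is homogeneous of degree one. Again by \eqref{Coer1}, $\Lambda$ is finite, and it is positive for large $t$, as $\sin\theta$ is bounded away from $0$ on $K$. Being an infimum of concave functions of $t$, $\Lambda$ is concave, hence continuous. So $\Lambda(\lambda^2)=0$ for some $\lambda>3k$. For this $\lambda$ we have $J_\lambda\geq0$ on $\mathcal C$; the case $\int_K\zeta=0$ is covered by \eqref{Coer1}.

Let $\varphi_j$ be a minimizing sequence for $\Lambda(\lambda^2)$. By \eqref{Coer1} and \eqref{Coer2}, the integrals of $\varphi_j\sin\theta$ and of $(1-\cos\theta)|\nabla\varphi_j|$ are bounded. Hence a subsequence converges, almost everywhere and in $L^1_{loc}(\overline D\setminus\Gamma^+)$, to a function $\varphi$. It satisfies $\int_K\varphi=1$ and $\int_D\varphi\sin\theta<\infty$. Since $\sin\theta$ is comparable to $\rho$, the lemma follows.
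\end{proof}

From now on $\lambda$, $\varphi_j$ and $\varphi$ are fixed. As in the theory of generalized solutions \cite[Chapters 14 and 16]{Gi}, we pass to subgraphs. We encode the boundary conditions by setting
\[
O=\R^3\setminus\big(\{y_1=y_2\leq0\}\times\R\big),\qquad E_0=\big(\{y_2>1\}\cup\{y_2<y_1<0\}\big)\times\R .
\]
For $U\subset D\times\R$ and a ball $B$, let $\widetilde U=U\cup E_0$ and
\[
P(U;B)=\int_{\partial^*\widetilde U\cap O\cap B}e^{\lambda z}d\mathcal H^2,
\]
where $\partial^*$ is the reduced boundary. We call $U$ a \textsl{minimizer} if, for all $B$, $P(U;B)$ is finite and does not exceed $P(U';B)$ whenever $U'\subset D\times\R$ and $U\triangle U'\subset\subset B$.

\begin{lemma}\label{LemMin}
The set $U=\{(y,z)\in D\times\R:e^{\lambda z}<\lambda\varphi(y)\}$ is a minimizer.
\end{lemma}

\begin{proof}
Let $U_j$ be defined in the same way from $\varphi_j$. Let $U'\subset D\times\R$ have locally finite perimeter and agree with $U_j$ outside a compact subset of $B$. Using traces on the walls $\Gamma^\pm\times\R$, put
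\[
I(U')=\int_{\partial^*U'\cap(D\times\R)}e^{\lambda z}-\int_{\Gamma^+\times\R}\mathbf 1_{U'}e^{\lambda z}+\int_{\Gamma^-\times\R}\mathbf 1_{U'}e^{\lambda z}.
\]
Then $I(U_j)=J_\lambda(\varphi_j)$ and $P(U_j;B)-P(U';B)=I(U_j)-I(U')$.

The function $\zeta(y)=\int_\R\mathbf 1_{U'}(y,z)e^{\lambda z}dz$ is bounded and has bounded support. For $(X,g)\in C_c^1(D;\R^2\times\R)$ with $|X|^2+g^2\leq1$,
\[
\int_D\zeta\,(\dv X+\lambda g)=\int_{U'}\dv\big(e^{\lambda z}(X,g)\big)\leq\int_{\partial^*U'\cap(D\times\R)}e^{\lambda z}.
\]
Thus $\zeta\in BV(D)$ and $I(U')\geq J_\lambda(\zeta)$, with the usual extension of $J_\lambda$ to $BV$. Extend $\zeta$ across $\partial D$ without creating a jump, and mollify. This approximates $\zeta$ by elements of $\mathcal C$, with convergence of the traces and of $J_\lambda$. Hence $I(U')\geq0$, and so
\[
P(U_j;B)\leq P(U';B)+J_\lambda(\varphi_j).
\]
Now $J_\lambda(\varphi_j)\to0$ and $U_j\to U$ in $L^1_{loc}$. Comparison with $U_j$ minus a ball gives local perimeter bounds. The standard compactness argument, by gluing competitors along almost every sphere and using lower semicontinuity \cite[Lemma 9.1]{Gi}, shows that $U$ is a minimizer.
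\end{proof}

Let $M\subset(\overline D\times\R)\setminus Z$ be the support of the perimeter measure of $\widetilde U$ in $O$.

\begin{lemma}\label{LemReg}
$M\cup Z$ is a smooth, properly embedded surface with boundary $Z$, and it satisfies $H=\lambda\ip{\nu}{v}$. Its curvature is bounded, and $\mathcal H^2(M\cap B_r)\leq Cr^2$ for all balls of radius $r\leq1$. Every sequence of translates of $M\cup Z$ subconverges smoothly, up to the boundary and with multiplicity one.
\end{lemma}

\begin{proof}
The following arguments apply to any minimizer, with uniform constants, since a vertical translation multiplies $P$ by a constant. The area bound follows by comparing $U$ with $U\setminus B_r$.

Away from $Z$, the set $\widetilde U$ locally minimizes the weighted perimeter \textsl{without constraint}. Indeed, vertical planes are calibrated by the fields $e^{\lambda z}e$, $e\perp v$. So near a wall, taking the union or the intersection of a competitor with the half--space behind the wall, or in front of it, restores the constraint without increasing the weighted perimeter. The interior theory of minimizing boundaries in three--manifolds \cite{Gi,Si} then gives smoothness, the equation, curvature estimates and smooth multiplicity one convergence, all away from $Z$.

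By the area bound, the area of $M$ within distance $\varepsilon$ of a unit segment of $Z$ is $O(\varepsilon)$. Hence vertical translates of $M$, and blow--ups of $M$ at points of $Z$, subconverge as varifolds to the boundaries of the limit sets. The limit sets are again minimizers; for a blow--up, $\lambda$ is replaced by $0$ and $D$ by $\R^2\setminus Q$.

The mean curvature of $M$ is bounded, so by the boundary monotonicity formula \cite[Section 3]{Al} each blow--up is a cone. Its link is a smooth geodesic curve away from the two poles. A great circle missing the poles would enter the interior of $Q\times\R$. Therefore the cone is a finite union of distinct half--planes bounded by $Z$, lying in a wedge of angle $3\pi/2$. Their number is odd, because $\widetilde U$ contains the sector behind one wall and misses the sector behind the other. If there were three or more, two consecutive ones would meet at an angle at most $3\pi/4$. Cutting off this corner along a long segment of $Z$ would decrease area, contradicting minimality.

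So the cone is a single half--plane, and $M$ has density $1/2$ at every point of $Z$. Allard's boundary regularity theorem \cite[Section 4]{Al} states that an integral varifold with bounded mean curvature away from a smooth boundary, and with area ratio close to $1/2$ in a small ball centered on that boundary, is a $C^{1,\alpha}$ surface with boundary in a smaller ball, with estimates. Together with Schauder theory, it shows that $M\cup Z$ is smooth.

Finally, any limit of vertical translates of $M$ is smooth up to $Z$ by what we have just proved. By varifold convergence, Allard's theorem applies to the translates at a fixed scale. Thus the convergence is smooth up to $Z$, and this also bounds the curvature near $Z$.
\end{proof}

\begin{lemma}\label{LemFin}
$\int_M|\bA|^2e^{\lambda z}d\mathcal H^2<\infty$.
\end{lemma}

\begin{proof}
For $q\in M$ let $\beta(q)=\int_{U\cap B_{1/4}(q)}\rho$. We claim that $|\bA|^2\leq C\beta$. Since $|\bA|$ is bounded, only small values of $\beta$ need to be considered.

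If $\beta(q_j)\to0$, then the volume of $U\cap B_{1/4}(q_j)$ tends to zero. By Lemma \ref{LemReg}, a subsequence of $M-q_j$ converges smoothly in $B_{1/4}(0)$ to the boundary of a translate of $E_0$, that is, to a translate of $\Gamma^+\times\R$.

It follows that, when $\beta(q)$ is small, $M$ is near $q$ the normal graph of a $C^3$--small function $g\geq0$. Its domain is the part of $\Gamma^+\times\R$ within distance $1/8$ of the projection of $q$. Moreover, $g=0$ on $Z$, and $U$ contains the region between the wall and the graph. In this region $\rho$ is the distance from the wall, so $\int g^2\leq2\beta(q)$. The translator equation for $g$ is
\[
\Big(\delta_{ab}-\frac{g_ag_b}{1+|\nabla g|^2}\Big)g_{ab}+\lambda g_z=0 .
\]
Interior and boundary estimates for this equation, regarded as a linear one, give $|\bA|^2(q)\leq C\int g^2$. This proves the claim.

By Fubini's theorem, the area bound and Lemma \ref{LemCrit},
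\[
\int_M|\bA|^2e^{\lambda z}\leq C\int_M\beta e^{\lambda z}\leq C'\int_U\rho\,e^{\lambda z}=C'\int_D\rho\varphi<\infty.\qedhere
\]
\end{proof}

\begin{proof}(of Theorem \ref{MainC}).
Orient $M$ by the outer normal of $\widetilde U$. Since $\widetilde U$ is a subgraph, $\ip{\nu}{v}\geq0$. As $0<\varphi<\infty$ on a set of positive measure, $\widetilde U$ is not invariant under vertical translations. So $\ip{\nu}{v}\not\equiv0$ on some component $M'$ of $M$. By \eqref{Second} and the strong maximum principle, $\ip{\nu}{v}>0$ on $M'$. A vertical line can leave a subgraph only once, hence $M'$ is a vertical graph.

After a dilation by $\lambda$, the surface $M'$ satisfies \eqref{TranslEq} and has $H>0$. By Lemmas \ref{LemReg} and \ref{LemFin}, $|\bA|$ is bounded on $M'$ and $\int_{M'}|\bA|^2e^z<\infty$. The closure of $M'$ is either $M'$ or $M'\cup Z$. In the first case $M'$ would be a complete embedded translator, contradicting Theorem \ref{MainA}. Thus $\partial M'=Z$.

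Let $\Sigma$ be obtained by gluing $M'\cup Z$ along $Z$ to its image under the rotation $(y,z)\mapsto(-y,z)$. Near a point of $Z$, the surface $M'$ is the graph of a function vanishing on $Z$ over half of a vertical plane, and the odd extension of this function solves the same equation. Hence $\Sigma$ is a smooth, connected, properly immersed translator. It is not a plane, and $|\bA|\in L^2(\Sigma_f)\cap L^\infty(\Sigma_f)$. Lemma \ref{LemImpr}, with $u=|\bA|$, now gives $|\bA|\in L^p(\Sigma_f)$ for every $p>1$.
\end{proof}

\begin{remark}
{\rm By Theorem \ref{MainA}, this translator is neither embedded nor $f$--stable, although each of its two halves is both.}
\end{remark}

\section{About the traceless second fundamental form}\label{SectTr}

Let $\bP=A-\frac Hm\mathrm{Id}$. It is shown in \cite[Theorem B]{IR} that a translator with $m\geq2$ and $|\bP|\in L^2(\Sigma_f)$ is a hyperplane if $H$ does not change sign. Such a translator is minimal or $f$--stable, so the next statement extends that result.

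\begin{proposition}
Let $x:\Sigma^{m\geq2}\to\R^{m+1}$ be a translator with $|\bP|\in L^2(\Sigma_f)$. Then $|\bA|\in L^2(\Sigma_f)$. In particular, if $\Sigma$ is embedded or $f$--stable, it is a translator hyperplane.
\end{proposition}

\begin{proof}
By Codazzi's equation, $\dv\bP=\frac{m-1}m\nabla H$. By \eqref{First}, $\nabla H=-\bP T-\frac HmT$ and $\nabla T=HA$. These formulas give
\begin{align*}
\dv_f(H\,\bP T)&=H^2|\bP|^2-|\bP T|^2-\frac{m-1}{m^2}H^2|T|^2,\\
\dv_f(H^2T)&=H^2-2H\ip{\bP T}{T}-\frac2mH^2|T|^2 .
\end{align*}
Integrate the first identity against $\eta_R^2$, $R\geq1$. Using $|H|\leq1$ and Young's inequality, we get $\int\eta_R^2H^2|T|^2d\mu\leq C\int|\bP|^2d\mu$. Hence $H|T|\in L^2(\Sigma_f)$. In the same way, the second identity gives
\[
\int\eta_R^2H^2d\mu\leq C\int\big(|\bP|^2+H^2|T|^2\big)d\mu .
\]
Thus $|\bA|^2=|\bP|^2+H^2/m$ is integrable, and Theorem \ref{MainA} applies.
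\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. (2) \textbf{101} (1975), 418--446.

\bibitem{De} G. H. Derrick, \emph{Comments on nonlinear wave equations as models for elementary particles}, J. Math. Phys. \textbf{5} (1964), 1252--1254.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Gi2} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. \textbf{46} (1978), 111--137.

\bibitem{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, Basel, 1984.

\bibitem{Gu} Q. Guang, \emph{Volume growth, entropy and stability for translating solitons}, arXiv:1612.05312.

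\bibitem{HLSZ} X. Han, J. Li, J. Sun, and J. Zhou, \emph{A Bernstein type theorem for a two dimensional translating soliton in $\R^4$ with finite total curvature}, arXiv:2608.30570.

\bibitem{Han} Y. Han, \emph{Rigidity of translating solitons with finite total curvature}, arXiv:2612.00776.

\bibitem{HMW} D. Hoffman, F. Mart\'in, and B. White, \emph{Scherk-like translators for mean curvature flow}, arXiv:1903.04617.

\bibitem{Il} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.

\bibitem{IR} D. Impera and M. Rimoldi, \emph{Rigidity results and topology at infinity of translating solitons of the mean curvature flow}, Commun. Contemp. Math. \textbf{19} (2017), no. 6, 1750002.

\bibitem{JS} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type. II}, Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

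\bibitem{Kh} I. Khan, \emph{The structure of translating surfaces with finite total curvature}, arXiv:2012.06926.

\bibitem{LT} S. Lynch and G. Tinaglia, \emph{Translators asymptotic to planes}, arXiv:2509.17391.

\bibitem{MM} L. Ma and V. Miquel, \emph{Bernstein theorem for translating solitons of hypersurfaces}, arXiv:1405.3042.

\bibitem{MSTW} F. Mart\'in, M. S\'aez, R. Tsiamis, and B. White, \emph{Classification of semigraphical translators}, arXiv:2411.16889.

\bibitem{MR} T. Miura and F. Rupp, \emph{Calibration energy and mean curvature flow}, arXiv:2606.04586.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, Canberra, 1983.

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\bibitem{TZ} D. Tasayco and D. Zhou, \emph{Uniqueness of grim hyperplanes for mean curvature flows}, arXiv:1609.09046.

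\bibitem{Xin} Y. L. Xin, \emph{Translating solitons of the mean curvature flow}, arXiv:1410.5063.

\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
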